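\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\bf {\Large Entropic Force Uncertainty Relation\\[1ex] for a General Planck Scale Deformation}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{3ex}

\begin{abstract}
The uncertainty relation between entropic force and position, obtained by Ghosh to first order in a quadratic Generalized Uncertainty Principle, is extended nonperturbatively to every commutator $[x,P]=i\hbar f(P)$ with $f$ even and nondecreasing in $|P|$. The new correction factor is given explicitly in terms of an integral of $1/f$. It is optimal for quadratic $f$, optimal through third order in the deformation parameter for smooth $f$, and always yields the exact minimum length. It is never weaker than the existing explicit bound for general $f$. We also find necessary and sufficient conditions for the force correction to stay finite. A minimum length is not enough. If $f\sim|P|^n$, a minimum length exists for $n>1$, but the least correction stays finite only for $n>5/3$, the correction is bounded at fixed mean momentum only for $n\geq2$, and it is bounded over all states only for $n\geq3$.
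\end{abstract}

In the proposal of Verlinde \cite{ver}, which grew out of the thermodynamics of horizons \cite{thermo}, inertia and gravity are responses to an entropy gradient. A particle of mass $m$ that moves by $\Delta x$ near a holographic screen changes the entropy of the screen by $\Delta S=2\pi k_B\Delta x/l_c$, with $l_c=\hbar/mc$. If the screen has the Unruh temperature $T=\hbar a/(2\pi k_Bc)$ for an acceleration $a>0$, the balance $F\Delta x=T\Delta S$ gives $F=ma$.

Santos and Vancea \cite{sv} carried this argument over to a quantum particle with mean momentum $p$ and uncertainties $\delta x$, $\delta p$ normal to the screen. The minimal form of their postulates is
\begin{equation}
F\,\delta x+\frac pm\,\delta p=T\,\delta S,\qquad
\delta S=2\pi k_B\left(\frac{\delta x}{l_c}+\frac{\delta p}{mc}\right),
\label{post}
\end{equation}
so that the correction $\delta F=F-ma$ is
\begin{equation}
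\delta F=\frac1m\left(\frac{\hbar a}{c^2}-p\right)\frac{\delta p}{\delta x}.
\label{dF}
\end{equation}
A bound $\delta x\,\delta p\geq\nu\hbar/2$ therefore becomes a force--position relation,
\begin{equation}
|\delta F|\,(\delta x)^2\geq\nu\,\frac{\hbar}{2m}\left|\frac{\hbar a}{c^2}-p\right|.
\label{rel}
\end{equation}
Absolute values are needed because the bracket in (\ref{dF}) can have either sign. Ordinary quantum mechanics gives $\nu=1$. Ghosh \cite{gh} used the Generalized Uncertainty Principle (GUP) $\delta x\,\delta p\geq\frac\hbar2(1+\beta(\delta p)^2)$ and found, to first order in $\beta$,
\begin{equation}
\nu=1+\epsilon,\qquad \epsilon\equiv\frac{\hbar^2\beta}{4(\delta x)^2}.
\label{ghosh}
\end{equation}
He also argued that the minimum length removes the divergence of $\delta F$ that (\ref{rel}) would otherwise force at small $\delta x$.

Nozari, Pedram and Molkara \cite{npm} later solved the quadratic GUP with the mean momentum retained and added a term linear in momentum. Bagchi and Fring \cite{bf} evaluated (\ref{dF}) in particular states and gave estimates for quartic and exponential deformations. Since the quadratic GUP is expected to be only the start of an expansion, the natural setting is
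\begin{equation}
[x,P]=i\hbar f(P),\qquad p=\langle P\rangle .
\label{alg}
\end{equation}
We take $f$ continuous, even and nondecreasing in $|P|$, with $f(0)=1$. A maximal momentum is allowed, in which case $1/f$ is set to zero beyond it. The minimum length of this algebra is known \cite{dgs,acfms}:
\begin{equation}
\ell=\frac{\pi\hbar}{2K},\qquad K=\int_0^\infty\frac{dP}{f(P)} .
\label{ell}
\end{equation}

The best $p$-independent factor in (\ref{rel}) is $\nu_{\rm opt}(\delta x)$, the infimum of $2\delta x\,\delta p/\hbar$ over states with the given $\delta x$. Abdelkhalek et al.\ \cite{acfms} reduced its determination, for convex $f$, to a family of ground state problems. They solved these exactly for quadratic $f$, recovering the relation of \cite{kmm}, and numerically in two other cases. The explicit bound available for more general $f$ \cite{acfms} is
\begin{equation}
\delta x\,\delta p\geq\frac\hbar2 f(\delta p).
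\label{jen}
\end{equation}
It follows from the Robertson and Jensen inequalities when $f$ is convex in $P^2$. We write $\nu_J(\delta x)$ for the factor given by the smallest $\delta p$ that saturates (\ref{jen}). In general this bound misses the minimum length (\ref{ell}), and we shall see that it already falls short of $\nu_{\rm opt}$ at order $\epsilon^2$. The role of higher momentum moments in such relations was stressed in \cite{bk}.

Our main result is an explicit bound that repairs both defects and needs no convexity. For $r,t>0$ put $y=1/(2r+1)$ and
\begin{equation}
\begin{gathered}
B_r=\frac{\sqrt\pi\,\Gamma(r+\frac12)}{\Gamma(r+1)},\qquad
C_r=\frac{B_r(1+y)^{r+1}}{2\sqrt y},\\
Z_{r,t}(p)=\int_{-\infty}^{\infty}\frac{dP}{f(P)\,[1+t(P-p)^2]^{r}} .
\end{gathered}
\label{defs}
\end{equation}
{\it Every state of the algebra (\ref{alg}) obeys (\ref{rel}) with}
\begin{equation}
\nu=\nu_*(\delta x,p)\equiv\frac{2\delta x\,s}{\hbar},\qquad
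s^2=\sup_{r,t>0}\frac1t\left[\left(\frac{\hbar C_r}{Z_{r,t}(p)\,\delta x}\right)^{1/r}-1\right].
\label{main}
\end{equation}
Any single choice of $r$ and $t$ already gives a valid bound on $(\delta p)^2$. Moreover $\nu_*(\delta x,p)\geq\nu_*(\delta x,0)$, so $\nu_*(\delta x)\equiv\nu_*(\delta x,0)$ can be used for every $p$, just as (\ref{ghosh}) can. This factor has the following properties.

(a) For $f=1+\beta P^2$ it equals the known optimal value, $\nu_*=\nu_{\rm opt}=2/(1+\sqrt{1-4\epsilon})$ for $\epsilon\leq1/4$.

(b) If $f=1+\beta P^2+\gamma_2\beta^2P^4+\gamma_3\beta^3P^6+O(P^8)$ near $P=0$, with $\beta>0$, then $\nu_*$ and $\nu_{\rm opt}$ both equal
\begin{equation}
1+\epsilon+(2+3\gamma_2)\,\epsilon^2+(5+24\gamma_2+15\gamma_3)\,\epsilon^3+O(\epsilon^4).
\label{series}
\end{equation}

(c) If $f$ is convex in $P^2$, then $\nu_*\geq\nu_J$ wherever $\nu_J$ is defined.

(d) For every $f$, $\nu_*$ is infinite for $\delta x<\ell$ and finite for $\delta x>\ell$.

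(e) For every $f$ and every $\delta x$, $\ \nu_*(\delta x)\leq\nu_{\rm opt}(\delta x)\leq2\nu_*(\delta x/2)$.

Our second result settles when the deformation keeps the force finite. With a maximal momentum, (\ref{dF}) is obviously bounded, since $\delta x\geq\ell>0$. Suppose then that $P$ is unbounded and $\ell>0$, and define
\begin{equation}
\tau(P)=\int_{|P|}^\infty\frac{dq}{f(q)},\qquad h_j=\sup_{P>0}P^j\tau(P),\quad j=1,2 .
\label{tau}
\end{equation}
Let $\ell(p)$ be the infimum of $\delta x$ at mean momentum $p$. In (A) and (B), $p$ is any fixed value other than $\hbar a/c^2$.

(A) {\it The infimum of $|\delta F|$ at given $p$ and $\delta x$ stays bounded as $\delta x$ decreases to $\ell(p)$ if and only if $\int_0^\infty P\,\tau^3\,dP<\infty$.}

(B) {\it $|\delta F|$ is bounded over the states of mean momentum $p$ if and only if $h_1<\infty$. In that case}
\begin{equation}
|\delta F|\leq\frac{2h_1}{m\hbar}\left|\frac{\hbar a}{c^2}-p\right|.
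\label{up1}
\end{equation}

(C) {\it $|\delta F|$ is bounded over all states if and only if $h_2<\infty$. In that case}
\begin{equation}
|\delta F|\leq\frac{2ah_1}{mc^2}+\frac{h_2}{m\hbar}.
\label{up2}
\end{equation}
The remainder of this note proves these statements, taking (\ref{post}) as given.

We work in the standard representation \cite{kmm,dgs,acfms}. The variable $k=\int_0^PdP'/f(P')$ ranges over $(-K,K)$, and $x=i\hbar\,d/dk$. A state is a normalized $\psi(k)$ that vanishes at $\pm K$, has a square integrable derivative (so $\psi\in H^1_0$), and has finite $\langle P^2\rangle$. With $\phi=|\psi|$,
\begin{equation}
\delta x=\|(i\hbar\,\partial_k-\langle x\rangle)\psi\|\geq\hbar\|\phi'\| ,
\label{mod}
\end{equation}
and equality holds for real $\psi$. Multiplying $\phi$ by a phase $e^{i\theta(k)}$ adds $\hbar^2{\rm Var}(\theta')$ to $(\delta x)^2$. Hence $\delta x$ can be raised to any larger value without changing the momentum distribution.

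The idea behind (\ref{main}) is to apply the Robertson inequality to $x$ and a function of momentum adapted to the state. This is the mass transport method of \cite{cnv}, and the functional inequality it produces here is one of Sz.-Nagy \cite{nagy}. Inequalities of this type have been combined with H\"older's to bound Schr\"odinger eigenvalues \cite{dflp}. What we add is their use for the algebra (\ref{alg}), together with the properties (a)--(e). The proof below is self-contained.

Since $B_r=\int(1+w^2)^{-r-1}dw$ and $B_r/B_{r+1}=1+y$, the function
\begin{equation}
\sigma(w)=\frac{(1+w^2)^{-r-2}}{B_{r+1}}
\label{sigma}
\end{equation}
is a probability density with second moment $y$. On the interval where $0<\int_{-K}^k\phi^2<1$, define $w(k)$ by $\int_{-\infty}^{w(k)}\sigma=\int_{-K}^k\phi^2$. This function is nondecreasing and continuously differentiable, with
\begin{equation}
\sigma(w)\,w'=\phi^2,\qquad\langle w^2\rangle=y .
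\label{tr}
\end{equation}
Let $w_N$ be $w$ truncated at $\pm N$ and extended by these constants to $(-K,K)$. Integration by parts gives $\langle w_N'\rangle=-2\int\phi\,\phi'w_N\,dk\leq2\sqrt y\,\|\phi'\|$. By monotone convergence and (\ref{mod}),
\begin{equation}
\langle w'\rangle\leq2\sqrt y\;\delta x/\hbar .
\label{rob}
\end{equation}
Put $Q=1+t(P-p)^2$. Wherever $\phi>0$, the first equation of (\ref{tr}) can be written as
\[
B_{r+1}(1+w^2)^{r+2}=w'\cdot\frac{Q^{-r}}{\phi^2}\cdot Q^r .
\]
Take the $(r+2)$-th root, average in the state, and use H\"older's inequality with weights $\frac1{r+2},\frac1{r+2},\frac r{r+2}$. The result is
\[
B_{r+1}(1+y)^{r+2}\leq\langle w'\rangle\,\langle Q^{-r}\phi^{-2}\rangle\,\langle Q\rangle^r .
\]
The middle factor is at most $\int Q^{-r}dk=Z_{r,t}(p)$, and $\langle Q\rangle=1+t(\delta p)^2$. With (\ref{rob}) we obtain
\begin{equation}
\delta x\,\bigl[1+t(\delta p)^2\bigr]^r\,Z_{r,t}(p)\geq\hbar C_r .
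\label{key}
\end{equation}
Thus $\delta p\geq s$, and (\ref{dF}) gives the main result.

Both $1/f$ and $(1+tP^2)^{-r}$ are positive superpositions of indicator functions of intervals centred at the origin. Displacing one such interval cannot increase its overlap with another. Therefore $Z_{r,t}(p)\leq Z_{r,t}(0)$, and $\nu_*(\delta x,p)\geq\nu_*(\delta x,0)$.

One limit will be useful. Replace $t$ by $t/r$ and let $r\to\infty$. Then $C_r\to\sqrt{\pi e/2}$, and dominated convergence gives
\begin{equation}
s^2\geq\frac1t\ln\frac{\hbar\sqrt{\pi e/2}}{G_t\,\delta x},\qquad G_t=\int e^{-t(P-p)^2}\frac{dP}{f(P)} .
\label{gauss}
\end{equation}
As $G_t\leq\sqrt{\pi/t}$, the choice $t=2(\delta x)^2/\hbar^2$ shows that $\nu_*\geq1$.

We now prove (a)--(e), setting $p=0$ in (\ref{main}). Put $v=\sqrt\beta P$ and $t=\beta$. Then $Z_{r,\beta}=B_r\Lambda/\sqrt\beta$, where $\Lambda$ is the average of $(1+v^2)/f$ with the density $(1+v^2)^{-r-1}/B_r$. At $\delta x=\hbar\sqrt\beta\,(1+y)/(2\sqrt y\,\Lambda)$ the square bracket in (\ref{main}) equals $y$. Hence
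\begin{equation}
\nu_*\geq\frac{1+y}{\Lambda}\qquad\mbox{at}\qquad\epsilon=\frac{y\,\Lambda^2}{(1+y)^2}.
\label{low}
\end{equation}
For bounds in the other direction we use $\phi_r\propto\cos^{r+1}(\sqrt\beta k)$ on $\sqrt\beta|k|<\pi/2$. In this state $w=\tan(\sqrt\beta k)$ has the density (\ref{sigma}), and $\phi_r'=-(r+1)\sqrt\beta\,w\,\phi_r$. Therefore
\begin{equation}
\delta x=\hbar\sqrt\beta\,\frac{1+y}{2\sqrt y},\qquad \epsilon=\frac y{(1+y)^2},\qquad
\frac{2\delta x\,\delta p}{\hbar}=(1+y)\sqrt{\frac{\langle v^2\rangle}{y}} .
\label{trial}
\end{equation}
For quadratic $f$ we have $\Lambda=1$ and $v=w$. Then (\ref{low}) and (\ref{trial}) give $\nu_*=\nu_{\rm opt}=1+y$ for $0<y<1$. The endpoint $y=1$ follows from the state $\phi_0$ and the fact that $s$ is nonincreasing in $\delta x$. Eliminating $y$ proves (a).

For (b) we have
\begin{equation}
\frac{1+v^2}{f}=1-\gamma_2v^4-(\gamma_3-\gamma_2)v^6+O(v^8).
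\label{ratio}
\end{equation}
The remainder estimate holds on the whole line, since the left side lies between $0$ and $1+v^2$. The fourth, sixth and eighth moments of the density defining $\Lambda$ are $3y^2/[(1-2y)(1-4y)]$, $15y^3+O(y^4)$ and $O(y^4)$. So $\Lambda=1-3\gamma_2y^2-(3\gamma_2+15\gamma_3)y^3+O(y^4)$, and (\ref{low}) becomes
\begin{align*}
\nu_*&\geq1+y+3\gamma_2y^2+(6\gamma_2+15\gamma_3)y^3+O(y^4),\\
y&=\epsilon+2\epsilon^2+(5+6\gamma_2)\epsilon^3+O(\epsilon^4).
\end{align*}
By continuity in $y$, every small $\epsilon$ occurs. Substitution shows that $\nu_*$ is at least (\ref{series}).

To bound $\nu_{\rm opt}$ from above, multiply $\phi_r$ by a fixed smooth even cutoff that equals $1$ near $k=0$ and has small support inside $(-K,K)$. After normalization, this changes (\ref{trial}) and the moments below by amounts exponentially small in $r$. Dividing (\ref{ratio}) by $1+v^2$ and integrating gives
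\[
\arctan w=\arctan v-\tfrac15\gamma_2v^5-\tfrac17(\gamma_3-2\gamma_2)v^7+O(v^9),
\]
and hence
\[
v^2=w^2+\tfrac25\gamma_2w^6+\tfrac2{35}(5\gamma_3-3\gamma_2)w^8+O(w^{10}).
\]
The moments of (\ref{sigma}) are $\langle w^6\rangle=15y^3/[(1-2y)(1-4y)]$, $\langle w^8\rangle=105y^4+O(y^5)$ and $\langle w^{10}\rangle=O(y^5)$. Thus $\langle v^2\rangle/y=1+6\gamma_2y^2+(18\gamma_2+30\gamma_3)y^3+O(y^4)$, and (\ref{trial}) gives
\begin{align*}
\nu_{\rm opt}&\leq1+y+3\gamma_2y^2+(12\gamma_2+15\gamma_3)y^3+O(y^4),\\
y&=\epsilon+2\epsilon^2+5\epsilon^3+O(\epsilon^4).
\end{align*}
This is again (\ref{series}). Since $\nu_*\leq\nu_{\rm opt}$, (b) follows.

For (c), let $s_0$ be the smallest positive root of $f(s_0)=2\delta x\,s_0/\hbar$. Let $f_0=b_0+b_1P^2$ be the left tangent to $f$, regarded as a function of $P^2$, at $s_0^2$. Then $b_1\geq0$, and $f\geq f_0$ by convexity. Because $s_0$ is the first crossing, the left slope of $f$ there is at most $f(s_0)/s_0$, which says that $b_1s_0^2\leq b_0$. So $b_0>0$, and $s_0$ is also the smallest root of the same equation for $f_0$. Replacing $f$ by $f_0$ can only increase $Z_{r,t}$ and lower $s$. For $f_0$, property (a) with $\hbar\to b_0\hbar$ and $\beta\to b_1/b_0$ gives $s=s_0$; if $b_1=0$, (\ref{gauss}) gives $s\geq s_0$. Hence $\nu_*\geq\nu_J$.

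For (d), note that $Z_{r,t}\leq2K$ and that $C_r\to\pi$ as $r\to0$. If $\delta x<\ell$, the quantity raised to the power $1/r$ in (\ref{main}) exceeds a constant greater than $1$ for small $r$, so $s=\infty$. If $\delta x>\ell$, put $k_1=\pi\hbar/(2\delta x)<K$. The state $\cos(\pi k/2k_1)$, supported on $|k|\leq k_1$, has this $\delta x$ and finite $\delta p$. So $\nu_*\leq\nu_{\rm opt}<\infty$.

The same state proves (e), which by (d) needs checking only for $\delta x>\ell$. Let $P_1=P(k_1)$. Since $dP/dk=f$, the function $P(k)$ is convex for $k\geq0$. Thus $|P|\leq P_1|k|/k_1$ for $|k|\leq k_1$, and the reverse inequality holds for $|k|\geq k_1$. The first inequality gives
\[
(\delta p)^2\leq\left(\tfrac13-\tfrac2{\pi^2}\right)P_1^2<0.131\,P_1^2 .
\]
The second gives $G_t\leq2k_1(1+\int_1^\infty e^{-u^2}du)<2.28\,k_1$ for $t=P_1^{-2}$. At the width $\delta x/2=\pi\hbar/(4k_1)$, the argument of the logarithm in (\ref{gauss}) then exceeds $1.15$, so that $s^2>0.139\,P_1^2>(\delta p)^2$. This is (e).

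We turn to the finiteness of the force. From now on $K<\infty$, and $\tau=K-|k|$ is the distance from $k$ to the nearer endpoint. The classical Hardy inequality, applied on each half of the interval, gives
\[
\langle\tau^{-2}\rangle\leq4\|\phi'\|^2\leq4(\delta x)^2/\hbar^2 .
\]
Since $|P|^j\leq h_j/\tau$, it follows that
\begin{equation}
\delta p\leq\langle P^2\rangle^{1/2}\leq\frac{2h_1\delta x}{\hbar},\qquad
2|p|\,\delta p\leq\langle P^2\rangle\leq\langle P^4\rangle^{1/2}\leq\frac{2h_2\delta x}{\hbar}.
\label{hardy}
\end{equation}
These give (\ref{up1}) and (\ref{up2}). Note that $h_1^2\leq Kh_2$, so $h_1$ is finite when $h_2$ is. The constant $2$ in (\ref{up1}) cannot be lowered in general. For quadratic $f$ one has $h_1=1/\beta$, while the states $\phi_r$ exist for all $r>-1/2$ and have $\delta p/\delta x=1/[\hbar\beta(r+1)]$.

For the converses we use states concentrated near an endpoint, as in the theory of weighted Hardy inequalities \cite{muck}. Take a large $P_0$ and put $\tau_0=\tau(P_0)$. Let $\eta$ be the normalized sine arch on $K-\tau_0<k<K-\tau_0/2$. On its support $P\geq P_0$, and $\|\eta'\|=2\pi/\tau_0$. Let $\eta_e$ be the normalized sum of $\eta$ and its mirror image. Let $\chi$ be a fixed real state of compact support; a suitably placed narrow bump has any desired mean momentum. For large $P_0$ the supports of $\chi$ and $\eta_e$ are disjoint. Both states used below then have
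\[
(\delta x)^2=\frac{\hbar^2}2\left(\|\chi'\|^2+\frac{4\pi^2}{\tau_0^2}\right)\leq\frac{\rm const}{\tau_0^2}.
\]

If $\chi$ has mean momentum $2p$, then $(\chi+\eta_e)/\sqrt2$ has mean momentum $p$ and $(\delta p)^2\geq P_0^2/2-p^2$. So $|\delta F|$ exceeds a positive constant times $P_0\tau_0$, and is unbounded if $h_1=\infty$. This completes (B).

If $\chi$ is even, then $(\chi+\eta)/\sqrt2$ has mean momentum $p\geq P_0/2$. Its two halves have means $0$ and $2p$, so $\delta p\geq p$. Now $|\delta F|$ exceeds a positive constant times $P_0^2\tau_0$, and is unbounded if $h_2=\infty$. This completes (C).

It remains to prove (A). Exchanging the order of integration gives
\begin{equation}
I\equiv\int_0^KP^2\tau^2\,dk=\frac23\int_0^\infty P\,\tau^3\,dP .
\end{equation}
For $p=0$, the condition $I<\infty$ says that the maximally localized state $\cos(\pi k/2K)$ has finite kinetic energy. For power laws this condition appears in \cite{dgs}. We show that it governs every $p$, although the extremal state is then not known explicitly.

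Since $\ell(p)\geq\ell>0$, the force in (A) stays bounded exactly when the infimum of $\delta p$ does. This happens if and only if some state attains $\ell(p)$. Indeed, if one does, adding a phase produces all larger $\delta x$ with the same $\delta p$. Conversely, take states of mean momentum $p$ with $\delta x\to\ell(p)$ and bounded $\delta p$. A subsequence of their moduli converges uniformly, and weakly in $H^1_0$. The limit is normalized and has finite $\langle P^2\rangle$ by Fatou's lemma. It has mean momentum $p$ because the second moments are bounded, and it attains $\ell(p)$ by weak lower semicontinuity.

Suppose that $\ell(p)$ is attained. By (\ref{mod}) we may take the minimizer to be $\phi\geq0$. The constraints on norm and mean momentum are independent, since $\phi$ and $P\phi$ are not proportional. Compactly supported variations therefore give
\begin{equation}
-\phi''=(E+\mu P)\,\phi
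\label{el}
\end{equation}
with real multipliers $E$ and $\mu$. An interior zero of $\phi$ would be a double zero, so $\phi>0$ on $(-K,K)$. If $\mu=0$, the boundary conditions require $E>0$. If $\mu\neq0$, then $E+\mu P\to+\infty$ at one endpoint. In either case $\phi$ is concave near an endpoint, and there it exceeds a positive multiple of $\tau$. The finiteness of $\langle P^2\rangle$ then implies $I<\infty$.

Conversely, let $I<\infty$. As $P(k)$ is increasing, $P^2\tau^3/3\leq I$, that is, $P=O(\tau^{-3/2})$. Also $\phi^2\leq\tau\|\phi'\|^2$ for every real $\phi\in H_0^1$. Hence $|P|\phi^2=O(\tau^{-1/2})$ uniformly on bounded subsets of $H^1_0$. By dominated convergence, the mean momentum is continuous along weakly convergent sequences. So $\|\phi'\|$ has a minimizer $\phi\geq0$ among all normalized functions in $H^1_0$ of mean momentum $p$, with no condition imposed on $\langle P^2\rangle$.

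This minimizer satisfies (\ref{el}). From $\phi=O(\tau^{1/2})$ we get $\phi''=O(\tau^{-1})$, so $\phi'$ grows at most logarithmically and $\phi=O(\tau^{3/4})$. Then $\phi''=O(\tau^{-3/4})$ is integrable, and $\phi=O(\tau)$. Since $I<\infty$, $\langle P^2\rangle$ is finite. Thus $\phi$ is a state and attains $\ell(p)$, which proves (A).

Two examples show what these results change. The first is $f=e^{\beta P^2}$, for which
\[
\nu_*=1+\epsilon+\tfrac72\epsilon^2+\tfrac{39}2\epsilon^3+O(\epsilon^4),\qquad
\nu_J=1+\epsilon+\tfrac52\epsilon^2+\tfrac{49}6\epsilon^3+O(\epsilon^4).
\]
The factor $\nu_*$ excludes all $\delta x<\hbar\sqrt{\pi\beta}$, whereas (\ref{jen}) allows widths down to $\hbar\sqrt{e\beta/2}$. In \cite{bf} the force was estimated at the latter point, where $\delta p/\delta x=e^{-1/2}/(\hbar\beta)$. No state of any width has so large a ratio. The convexity of $\tau$ for $P>0$ gives $2P\tau(P)\leq\int_0^\infty\tau\,dP=1/(2\beta)$, so that $\delta p/\delta x\leq1/(2\hbar\beta)$ by (\ref{hardy}).

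The second example is the family $f=(1+2\beta P^2/n)^{n/2}$ with $n>1$. Every member has a minimum length and the same first order factor (\ref{ghosh}). Since $\tau$ falls off as $P^{1-n}$, (A)--(C) give the following.
\begin{center}
\begin{tabular}{c|ccc}
 & least $|\delta F|$ bounded & $|\delta F|$ bounded & $|\delta F|$ bounded\\
 & as $\delta x\to\ell(p)$ & at fixed $p$ & over all states\\ \hline
$1<n\leq5/3$ & no & no & no\\
$5/3<n<2$ & yes & no & no\\
$2\leq n<3$ & yes & yes & no\\
$n\geq3$ & yes & yes & yes
\end{tabular}
\end{center}
The finiteness found in \cite{gh} is thus confirmed for the quadratic GUP, but it does not follow from the minimum length alone. In the first row the force is compelled to diverge at a nonzero width.

We close with the scope and the physical content of these results. They are consequences of the postulates (\ref{post}), which we have not derived, and (C) uses their nonrelativistic form at all momenta. For general $f$ we do not claim that $\nu_*=\nu_{\rm opt}$ beyond third order, and the optimality statements concern the $p$-independent factor. Within this scope, and also for the law of gravitation obtained by setting $a=GM/R^2$, two points stand out. (i) The first order factor (\ref{ghosh}) is common to all the models in (b), and they first differ through the coefficient $2+3\gamma_2$. The rule (\ref{jen}) gives $2+\gamma_2$. It therefore underestimates the quartic contribution by a factor of three, and for $\gamma_2<0$ actual states violate it. (ii) The finiteness of the entropic force is decided by the growth of $f$ at large momentum, which no finite number of low energy coefficients can determine.

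\end{document}
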